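\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Theorem (Main result)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PDL}{\ensuremath{\mathrm{PDL}}}
\newcommand{\LC}{\ensuremath{\mathrm{LCPDL}}}
\newcommand{\LCp}{\ensuremath{\mathrm{LCPDL}_{+}}}
\newcommand{\lop}{\mathrm{loop}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\pq}{\preccurlyeq}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Dn}{\mathrm{Down}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\tl}[1]{\mathsf{#1}}
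\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\boxedtext}[1]{\par\medskip\noindent
  \fbox{\parbox{0.97\textwidth}{#1}}\par\medskip}

\title{The Exact Price of Loops:\\
Tight Bounds for Finite Satisfiability of PDL with Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Propositional Dynamic Logic loses the finite model property once it is extended with the operator $\lop(\pi)$, which says that the program $\pi$ can return to the current world. Bednarczyk and Swoboda recently proved that finite satisfiability for this logic, with converse, is \textsc{ExpTime}-complete provided that every negated non-atomic loop has the form $\lop(\pi^+)$.

We determine the exact order of the exponent, both with and without their proviso. For formul\ae{} of length $n$, finite satisfiability has deterministic time complexity $2^{\Theta(n\log n)}$ in their fragment and $2^{\Theta(n^2)}$ in the full logic. The smallest finite models have worst-case size $2^{2^{\Theta(n\log n)}}$ and $2^{2^{\Theta(n^2)}}$, respectively. These are the two ends of one scale: if the negated loops not of the form $\lop(\pi^+)$ have length at most $k$, then the exponent is $\Theta(n(k+\log n))$. All lower bounds are unconditional. The time lower bounds hold even in a fragment whose unrestricted satisfiability is solvable in time $2^{O(n)}$, so that there finite satisfiability is provably the harder problem.
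\end{abstract}

\section{Introduction}

\head{PDL}
Propositional Dynamic Logic (\PDL) is the modal logic whose modalities are regular expressions over actions and tests. Its basic algorithmic theory comes with explicit bounds. A satisfiable formula of length $n$ has a model with $2^{O(n)}$ worlds~\cite{FL}, and satisfiability can be tested in time $2^{O(n)}$~\cite{Pratt}.

\head{Adding loops}
The formula $\lop(\pi)$ holds at the worlds that $\pi$ relates to themselves. Danecki~\cite{Danecki} showed that satisfiability stays in \textsc{ExpTime} when this operator is added; see~\cite{GLL} for the further extension with intersection and converse. We write \LC{} for \PDL{} with loops and converse.

\head{Finite-model reasoning}
With loops one can ask for a serial acyclic relation, so finite and unrestricted satisfiability differ. The finite problem resisted attack for four decades. Bednarczyk and Swoboda~\cite{BS} proved it \textsc{ExpTime}-complete for the fragment \LCp{}. This fragment consists of the formul\ae{} in negation normal form, with atomic tests, in which every negated loop is $\lop(e)$ for an action $e$, or has the form $\lop(\pi^+)$. Their paper leaves the full logic open, and states no explicit exponent for the running time or for the size of models.

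\head{Related work}
Besides~\cite{BS}, which also surveys the fragments known earlier, the following lines of work are relevant here.
\begin{itemize}\itemsep0pt
\item \emph{Finite models from infinite trees.} Boja\'nczyk~\cite{Boj} decided finite satisfiability of the two-way $\mu$-calculus by recognising the trees that can be made finite. We follow this scheme, as does~\cite{BS}, on the cactus-shaped models that go back to~\cite{Danecki}. Our condition on infinite branches is related to foldability~\cite{BS}, to the chain conditions of constraint LTL~\cite{DD}, and to finite capacity in population games~\cite{BDGGG}.
\item \emph{Finite entailment of path queries.} Finite entailment of unions of conjunctive regular path queries over $\mathcal{ALC}$ is \textsc{2ExpTime}-complete~\cite{GGIM}. Such queries can forbid cycles, but the ontology cannot require them.
\item \emph{Sparse posets.} Our finite models are built with a directed variant of weak reachability~\cite{KY}, a tool used to bound the dimension of posets in~\cite{JMOW}.
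\end{itemize}

\head{Our motivation}
Completeness for \textsc{ExpTime} does not distinguish \PDL{} from \LCp{}, nor \LCp{} from \LC{}, nor finite from unrestricted reasoning. We ask whether loops, the restriction to $\pi^+$, and finiteness have any real effect on complexity. It turns out that each of them does.

\head{Our results}
Call a loop \emph{transitive} if its program has the form $\pi^+$. A \emph{threshold} is a non-decreasing function $k$, computable in time $O(n)$, with $1\le k(n)\le n$ and $k(2n)=O(k(n))$. Let $\LC_k$ consist of the formul\ae{} $\varphi$ in which every negatively occurring loop is transitive or has a program of length at most $k(|\varphi|)$. Thus $k(n)=1$ gives a logic containing \LCp{}, and $k(n)=n$ gives all of \LC.

\begin{mainthm}
Let $k$ be a threshold and put $s(n)=n\,(k(n)+\lceil\log_2 n\rceil)$.
\begin{enumerate}\itemsep0pt
\item Finite satisfiability for $\LC_k$ is decidable in time $2^{O(s(n))}$. Every finitely satisfiable formula of length $n$ has a model with at most $2^{2^{O(s(n))}}$ worlds.
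\item For some $\varepsilon>0$, no deterministic algorithm solves the problem in time $2^{\varepsilon s(n)}$. This holds even for formul\ae{} with one action, no converse and no positive loops.
\item For all large $n$ there is a finitely satisfiable $\LC_k$-formula of length $O(n)$ all of whose models have at least $2^{2^{s(n)}}$ worlds.
\end{enumerate}
For $k(n)=1$, the formul\ae{} used in (2) and (3) belong to \LCp.
\end{mainthm}

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccl}
\hline
Logic & Time & Smallest finite model & Previously\\
\hline
\PDL & $2^{O(n)}$ & $2^{O(n)}$ & known~\cite{FL,Pratt}\\
\LCp & $2^{\Theta(n\log n)}$ & $2^{2^{\Theta(n\log n)}}$ & \textsc{ExpTime}-complete~\cite{BS}\\
\LC & $2^{\Theta(n^2)}$ & $2^{2^{\Theta(n^2)}}$ & left open in~\cite{BS}\\
\hline
\end{tabular}
\end{center}

In the last two rows the lower bounds use a bounded vocabulary, so they also hold when length is counted in bits. Two separations follow (Corollary~\ref{cor:sep}). First, \LC{} cannot be reduced to \LCp{} without an almost quadratic increase in length. Second, for formul\ae{} without converse and positive loops, finite satisfiability is strictly harder than unrestricted satisfiability.

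The two exponents have a simple origin. The absence of a loop is certified by a preorder on pairs (world, automaton state), and for a transitive loop this preorder can be chosen total. On $n$ states there are $2^{\Theta(n^2)}$ preorders but only $2^{\Theta(n\log n)}$ total ones. Sections~\ref{sec:game}--\ref{sec:sound} show that finiteness can be checked within this budget. Section~\ref{sec:lower} shows that a formula can use the whole budget as memory. Routine proofs are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

\head{PDL with loops}
Over propositions $P$ and actions $e$, formul\ae{} and programs are given by
\begin{align*}
\varphi&::=\top\mid P\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dia{\pi}\varphi\mid\lop(\pi),\\
\pi&::=e\mid\bar e\mid\pi\circ\pi\mid\pi\cup\pi\mid\pi^*\mid\pi^+\mid\varphi?.
\end{align*}
In a Kripke structure, $\bar e$ denotes the converse of $e$, and $\varphi?$ the identity on the worlds satisfying $\varphi$. The regular operations have their usual relational meaning. A world $x$ satisfies $\dia\pi\varphi$ if $\pi$ relates it to a world satisfying $\varphi$, and satisfies $\lop(\pi)$ if $\pi$ relates it to $x$. We use $\bot$, $\vee$, $\to$ and $[\pi]$ as abbreviations, and write $\pi^j$ for $j$ copies of $\pi$ composed. The length $|\varphi|$ is the number of symbols. An occurrence of a subformula is \emph{negative} if it lies under an odd number of negations, and \emph{positive} otherwise. Different occurrences count as different subformul\ae.

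\head{Normal form}
Let $\beta_\pi$ be the union of $\top?$ and the converses of the letters $e,\bar e$ that occur in $\pi$ outside tests. Any walk along $\pi$ can be retraced by $\beta_\pi^*$, so
\[
\dia{\pi}\psi\;\equiv\;\lop\big((\pi\circ\psi?\circ\beta_\pi^*)^+\big).
\]
We may thus replace all diamonds by transitive loops. This increases the length only linearly and preserves polarities.

For every loop $\lambda$ we take an NFA for its program, of linear size, with one initial state $i_\lambda$ and one final state $f_\lambda$. Tests are treated as single letters, and $\top?$ plays the role of the empty word. For $\lambda=\lop(\pi^+)$ we use an NFA for $\pi$ with the additional transition $(f_\lambda,\top?,i_\lambda)$. A loop is \emph{short} if it is negative and not transitive.

\boxedtext{\textbf{Proviso for Sections~\ref{sec:prelim}--\ref{sec:sound}.}
We fix an $\LC_k$-formula of length $n$, its normal form $\varphi$, and $s=s(n)$. The disjoint union of the state sets of all the NFAs is $Q$. Thus $|Q|=O(n)$, and the NFA of each short loop has $O(k(n))$ states.}

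\head{Certificates}
A \emph{label} is a set of subformul\ae{} of $\varphi$ that contains $\top$, respects $\neg$ and $\wedge$, and treats all occurrences of a proposition alike. A \emph{labelled structure} consists of worlds, edges for each action, and a label $t(x)$ for each world $x$. Its \emph{points} are the pairs $(x,q)$ with $q\in Q$. There is a \emph{step} from $(x,p)$ to $(y,q)$ if some transition $(p,\sigma,q)$ satisfies one of the following:
\begin{itemize}\itemsep0pt
\item $\sigma=e$ and $(x,y)$ is an $e$-edge, or $\sigma=\bar e$ and $(y,x)$ is an $e$-edge;
\item $\sigma=\psi?$, $x=y$ and $\psi\in t(x)$.
\end{itemize}
A \emph{run} is a sequence of steps. The structure is \emph{fulfilled} if for every world $x$ and every positive loop $\lambda\in t(x)$ there is a run from $(x,i_\lambda)$ to $(x,f_\lambda)$.

\begin{definition}[Certificate]
A \emph{certificate} is a preorder $\pq$ on points such that
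\begin{itemize}\itemsep0pt
\item[(C1)] $z\pq z'$ whenever there is a step from $z$ to $z'$;
\item[(C2)] $(x,i_\lambda)\not\pq(x,f_\lambda)$ for every world $x$ and every negative loop $\lambda\notin t(x)$.
\end{itemize}
It is \emph{tidy} if it relates only points belonging to the same NFA, and is total on the points of each NFA whose loop is not short.
\end{definition}

\begin{lemma}\label{lem:cert}
(a) If a fulfilled labelled structure has a certificate and $\varphi\in t(x)$, then $x$ satisfies $\varphi$ when propositions are read off the labels.
(b) Every Kripke structure, labelled with the subformul\ae{} true at each world, is fulfilled and has a tidy certificate.
\end{lemma}
\begin{proof}
(a) We show by induction that $\psi\in t(x)$ implies $x\models\psi$ for positive $\psi$, and that the converse holds for negative $\psi$. Only loops need an argument, and the tests of a loop have the polarity of that loop. For a positive $\lambda\in t(x)$, the tests on the fulfilling run are true, so $x\models\lambda$. If a negative $\lambda$ is true at $x$, then the tests on a witnessing walk belong to the labels. Hence $(x,i_\lambda)\pq(x,f_\lambda)$ by (C1), and $\lambda\in t(x)$ by (C2).

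(b) The structure is clearly fulfilled, and reachability by runs is a certificate. For each loop $\lambda$ that is not short, extend reachability on the points of its NFA to a total preorder with the same equivalence classes. This preserves (C1). Condition (C2) is at stake only if $\lambda$ is negative, hence transitive. If $\lambda\notin t(x)$, then $(x,f_\lambda)$ reaches $(x,i_\lambda)$ but not conversely. This strict inequality survives the extension.
\end{proof}

\head{Types}
For $j\le3$, a \emph{$j$-type} is a labelled structure on the worlds $1,\dots,j$, without edges, together with a tidy certificate. In a structure with a tidy certificate, each $j$-tuple of worlds (repetitions allowed) induces a $j$-type. A type \emph{permits $e$ from $u$ to $v$} if (C1) still holds after adding the $e$-edge $(u,v)$. It permits $\bar e$ from $u$ to $v$ if it permits $e$ from $v$ to $u$.

There are $2^{O(n)}$ labels. An NFA with $d$ states contributes at most $(3d)^{3d}$ total preorders, or at most $2^{9d^2}$ preorders if its loop is short. Hence there are $2^{O(n\log n+nk(n))}=2^{O(s)}$ types, and they can be listed in time $2^{O(s)}$.

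\section{Drift-Free Plays: A Way of Recognising Finite Models}\label{sec:game}

We describe a game in which Builder presents a model one world at a time, while Spoiler chooses which part to inspect. Only types are recorded; the names $x,y,y'$ below merely refer to their components.

\begin{definition}[The game]
Builder first picks a $1$-type whose label contains $\varphi$. The play then proceeds in rounds. A round starts from the $1$-type of a world $x$. Spoiler picks a positive loop $\lambda\in t(x)$; if there is none, Builder wins.

Builder must now produce a run from $(x,i_\lambda)$ to $(x,f_\lambda)$. When the run is at $(y,q)$, the position records $\lambda$, the state $q$, the type of $(x,y)$, and whether $y$ is $x$. Initially $y=x$ and $q=i_\lambda$. Builder picks a transition $(q,\sigma,q')$ and makes one of three moves.
\begin{itemize}\itemsep0pt
\item[(M1)] If $\sigma=\psi?$ and $\psi\in t(y)$, he may move to $(y,q')$.
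\item[(M2)] If the type of $(x,y)$ permits $\sigma$ from $y$ to $x$, he may move to $(x,q')$.
\item[(M3)] He may introduce a new world $y'$, by choosing a type for $(x,y,y')$ that extends the type of $(x,y)$ and permits $\sigma$ from $y$ to $y'$. Spoiler then either lets the round continue from $(y',q')$, or \emph{descends}. A descent ends the round, whose \emph{outcome} is the type of $(x,y')$. The next round starts from the type of $y'$.
\end{itemize}
Builder wins on reaching $(x,f_\lambda)$. Otherwise he loses if he cannot move, or if a round lasts forever. A play with infinitely many outcomes $\tau_0,\tau_1,\dots$ is won by Builder exactly when it has no drift. Here a \emph{drift} is a sequence of states $q_h,q_{h+1},\dots$ such that
\[
(1,q_j)\pq(2,q_{j+1})\ \text{ in }\tau_j\quad\text{for all }j\ge h,
\]
strictly for infinitely many $j$, or a sequence with the same property for $\succcurlyeq$.
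\end{definition}

\begin{lemma}\label{lem:complete}
If $\varphi$ has a finite model, then Builder wins.
\end{lemma}
\begin{proof}
Take the labelling and the tidy certificate from Lemma~\ref{lem:cert}(b). Builder starts at a world satisfying $\varphi$, follows actual runs, and reports the types of actual worlds. He uses (M2) for action steps that lead to $x$, and (M3) for the other action steps. Every round is finite. A drift would be a monotone sequence with infinitely many strict steps in a finite preorder, which is impossible.
\end{proof}

\head{Solving the game}
We use three known facts.
\begin{itemize}\itemsep0pt
\item A nondeterministic B\"uchi automaton with $d$ states can be turned into a deterministic parity automaton with $2^{O(d\log d)}$ states and $O(d)$ priorities, in time polynomial in the size of the result~\cite{Piterman}.
\item The winner of a parity game has a positional winning strategy~\cite{EJ}.
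\item Parity games with $N$ positions and at most $\log_2N$ priorities are solvable in time polynomial in $N$~\cite{CJKLS}. By padding, games with $p$ priorities are solvable in time polynomial in $N+2^p$.
\end{itemize}
A B\"uchi automaton with $O(|Q|)$ states can guess a drift while reading the outcomes. Determinise and complement it, and take its product with the game, updating its state at each descent. All other moves receive a least significant priority, which favours Spoiler. The result is an equivalent parity game $\mathcal G$ with $N=2^{O(s)}$ positions and $O(n)$ priorities.

The next theorem is proved by Lemma~\ref{lem:complete} in one direction and by Lemma~\ref{lem:sound} in the other.

\begin{theorem}\label{thm:char}
The formula $\varphi$ is finitely satisfiable if and only if Builder wins $\mathcal G$. In that case it has a model with at most $2^{2^{O(s)}}$ worlds.
\end{theorem}

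\boxedtext{\textbf{Deciding finite satisfiability of $\LC_k$ in time $2^{O(s)}$.}\\
1.\ Compute the normal form, the NFAs, and the list of types.\\
2.\ Construct the parity game $\mathcal G$.\\
3.\ Solve $\mathcal G$, and accept if Builder wins.}

Each step takes time $2^{O(s)}$. Together with Theorem~\ref{thm:char}, this gives part (1) of the main result.

\section{Shadows: A Bounded Memory of the Past}\label{sec:shadows}

In this section and the next, we fix a positional winning strategy for Builder in $\mathcal G$. We unfold it into a possibly infinite model, and show that each point depends on only a bounded part of what lies above it.

\head{The strategy tree}
Every world $x$ of the labelled structure $\mathfrak T$ carries a position $\mathrm{pos}(x)$ of $\mathcal G$ at which a round starts, and hence a $1$-type and a label. The root carries Builder's initial choice. For each world $x$ and each positive loop $\lambda\in t(x)$, play the round for $\lambda$ from $\mathrm{pos}(x)$, with Spoiler never descending. The worlds introduced by (M3) become \emph{children} of $x$. Each of them carries the position that a descent to it would produce. We add the edges used by the moves (M2) and (M3).

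No position repeats in such a round, since otherwise Spoiler could prolong it forever. So the round ends at $(x,f_\lambda)$ within $N$ moves, and $\mathfrak T$ is fulfilled. The \emph{bag} $B(x)$ is the set of points of $x$ and of its children. It has at most
\[
\beta=(|Q|N+1)|Q|=2^{O(s)}
\]
elements. Let $\pq$ be the transitive closure of the union of the preorders of all the types used in this construction.

\begin{lemma}\label{lem:glue}
The preorder $\pq$ agrees with each of these types on its points. In particular, it is a certificate for $\mathfrak T$.
\end{lemma}

The proof is the usual gluing argument along a tree; see Appendix~\ref{app:glue}.

Each of the types lies within a single bag. This gives the following \emph{separation property}. Consider a chain of inequalities, each coming from one type, between a point of a strict descendant of $x$ and a point of a world that is not a strict descendant of $x$. Then the chain passes through a point of $x$.

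A \emph{class} is an equivalence class of $\pq$, and $\le$ is the induced partial order on classes. By separation, a class that meets a bag inside the subtree of $x$ and a bag outside it contains a point of $x$. Hence the worlds $x$ such that a class $c$ meets $B(x)$ form a connected part of the tree. We denote the root of this part by $\tp(c)$. The \emph{level} of $c$ is the depth of $\tp(c)$.

\begin{definition}[Shadows]
Write $c\nearrow d$ if $c\le d$ and $d$ meets $B(\tp(c))$. Write $c\searrow d$ if $c\ge d$ and $d$ meets $B(\tp(c))$. The \emph{shadows} $\Up(c)$ and $\Dn(c)$ are the sets of classes reachable from $c$ by $\nearrow$ and by $\searrow$, respectively. Both contain $c$.
\end{definition}

Along either relation, $\tp$ stays the same or moves to an ancestor. Shadows determine the order, in the following sense.

\begin{lemma}\label{lem:valley}
If $c\le d$, then $\Up(c)\cap\Dn(d)\ne\emptyset$.
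\end{lemma}
\begin{proof}
Take a shortest sequence $c=c_0\le c_1\le\dots\le c_r=d$ in which consecutive classes meet a common bag. If two classes meet a common bag, then the one of smaller or equal level meets the top bag of the other. So no inner $c_j$ has level at least as large as both of its neighbours: they would both meet $B(\tp(c_j))$, and $c_j$ could be dropped. Hence, for some $h$, the levels do not increase up to index $h$ and do not decrease afterwards. Then $c_0\nearrow\dots\nearrow c_h$ and $c_r\searrow\dots\searrow c_h$.
\end{proof}

The winning condition enters only through the next lemma. It matters for the exponent that the bound is polynomial in $N$.

\begin{lemma}\label{lem:bound}
Every shadow has at most $\beta\,(N2^{|Q|}+1)$ elements.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $\Up(c)$. Let $x_0,\dots,x_h=\tp(c)$ be the branch from the root to $\tp(c)$. Every class in $\Up(c)$ has its top on this branch, and at most $\beta$ classes have a given top. Call $j<h$ \emph{occupied} if some class in $\Up(c)$ has level $j$. We show that at most $N2^{|Q|}$ indices are occupied.

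For $1\le\ell\le h$, let $A_\ell$ be the set of classes that occur as the \emph{first} class of level less than $\ell$ on some $\nearrow$-path from $c$. Such a class meets both $B(x_\ell)$ and $B(x_{\ell-1})$, so it contains a point of $x_\ell$. Let $S_\ell$ be the set of states $q$ such that the class of $(x_\ell,q)$ belongs to $A_\ell$. If $\ell-1$ is occupied, then $A_\ell$ contains a class of level exactly $\ell-1$.

It suffices to derive a contradiction from the following assumptions: $1\le\ell'<\ell\le h$, the index $\ell-1$ is occupied, and
\[
\mathrm{pos}(x_{\ell'})=\mathrm{pos}(x_\ell),\qquad S_{\ell'}=S_\ell .
\]
The two worlds have the same $1$-type. So sending the class of $(x_\ell,q)$ to the class of $(x_{\ell'},q)$ defines a bijection $\sigma\colon A_\ell\to A_{\ell'}$. For $d\in A_{\ell'}$, fix a $\nearrow$-path witnessing this, and let $o(d)\in A_\ell$ be its first class of level less than $\ell$. Then
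\begin{equation}\label{eq:origin}
\text{either }o(d)=d,\quad\text{or }o(d)<d\text{ and }o(d)\text{ has level at least }\ell'.
\end{equation}
Consider the map $g=\sigma\circ o$ from $A_{\ell'}$ to itself.

\emph{On the cycles of $g$ we have $o(d)=d$.} Let $d_0,\dots,d_r=d_0$ be a cycle, and choose states $q_j$ with $(x_{\ell'},q_j)\in d_j$ and $q_r=q_0$. Then $(x_\ell,q_{j+1})\in o(d_j)$, and so
\[
(x_{\ell'},q_j)\succcurlyeq(x_\ell,q_{j+1}).
\]
By separation, this inequality refines to a descending sequence with one point at each of $x_{\ell'},\dots,x_\ell$. By Lemma~\ref{lem:glue}, its steps hold in the outcomes of the corresponding rounds. Spoiler can repeat these rounds forever against Builder's positional strategy. If $o(d_j)<d_j$ for some $j$, the resulting play has a drift, which is impossible.

\emph{Every element lies on a cycle.} Otherwise there are $u$ outside the cycles and $v$ on a cycle with $g(u)=g(v)$. Then $o(u)=o(v)=v$, and $v$ has level less than $\ell'$. Now \eqref{eq:origin} gives $u=o(u)=v$, a contradiction.

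Thus $o$ is the identity, so $A_{\ell'}\subseteq A_\ell$. The two sets have the same size and hence coincide. All classes in $A_\ell$ therefore have level less than $\ell'$. Since $\ell'\le\ell-1$, this contradicts the fact that $\ell-1$ is occupied.
\end{proof}

\section{Soundness: Collapsing the Tree into a Small Model}\label{sec:sound}

Let $\Sh(x)$ be the union of both shadows of all the classes meeting $B(x)$. By Lemma~\ref{lem:bound}, it has at most
\[
K=2\beta^2(N2^{|Q|}+1)=2^{O(s)}
\]
elements. We first give the classes names that are locally unique.

\begin{lemma}\label{lem:colour}
There is a map $\col$ from classes to $\{1,\dots,K\}$ that is injective on every $\Sh(x)$.
\end{lemma}
\begin{proof}
Let $y$ be a child of $x$. A class meeting $B(y)$ either has top $y$ or meets $B(x)$. So a $\nearrow$-path or $\searrow$-path starting at such a class stays among the classes with top $y$ until it reaches a class meeting $B(x)$. Hence every member of $\Sh(y)$ has top $y$ or belongs to $\Sh(x)$.

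We colour from the root downwards. At $y$, the members of $\Sh(y)\cap\Sh(x)$ already have distinct colours. The classes with top $y$ are still uncoloured, and we give them distinct colours not yet used in $\Sh(y)$.
\end{proof}

\begin{definition}[Signature]
The \emph{signature} of a class $c$ is
\[
\sig(c)=\big\{\,U\subseteq\{1,\dots,K\}\;:\;U\supseteq\col(\Up(d))\text{ for some }d\le c\,\big\}.
\]
The signature of a point is that of its class.
\end{definition}

\begin{lemma}\label{lem:sig}
(a) If $c\le c'$, then $\sig(c)\subseteq\sig(c')$.
(b) The converse holds whenever $c$ and $c'$ meet a common bag.
(c) There are at most $2^{2K^2}$ signatures.
\end{lemma}
\begin{proof}
Part (a) is immediate. If $d\le c$, then Lemma~\ref{lem:valley} gives $h\in\Up(d)\cap\Dn(c)$, and $\Up(h)\subseteq\Up(d)$. So $\sig(c)$ consists of the supersets of the sets $\col(\Up(h))$ with $h\in\Dn(c)$. There are at most $K$ of these sets, which proves (c).

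For (b), let $c$ and $c'$ meet $B(x)$, and suppose that $\sig(c)\subseteq\sig(c')$. Then $\col(\Up(c))\in\sig(c')$. So some $h\in\Dn(c')$ satisfies $\col(h)\in\col(\Up(h))\subseteq\col(\Up(c))$. Both $h$ and all members of $\Up(c)$ lie in $\Sh(x)$, where $\col$ is injective. Hence $h\in\Up(c)$, and $c\le h\le c'$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If Builder wins $\mathcal G$, then $\varphi$ has a model with at most $2^{2^{O(s)}}$ worlds.
\end{lemma}
\begin{proof}
Identify two worlds $x,y$ of $\mathfrak T$ if $t(x)=t(y)$ and $\sig(x,q)=\sig(y,q)$ for all $q\in Q$. The edges of the quotient are the images of the edges of $\mathfrak T$. By Lemma~\ref{lem:sig}(c), the quotient has at most $2^{O(n)}\cdot2^{2K^2|Q|}$ worlds. It is fulfilled, because runs are mapped to runs.

Order its points by inclusion of signatures. Every step of the quotient is the image of a step of $\mathfrak T$, so (C1) follows from Lemma~\ref{lem:sig}(a). Condition (C2) concerns two points of one world, so it follows from Lemma~\ref{lem:sig}(b). By Lemma~\ref{lem:cert}(a), the image of the root satisfies $\varphi$.
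\end{proof}

\section{Optimality: Storing Memory in Forbidden Cycles}\label{sec:lower}

As in~\cite{FL}, we simulate alternating machines. The task is to simulate space $s(n)$, rather than $n$, with a formula of length $O(n)$. A finite model has a strongly connected part, in which every walk can be completed to a cycle. A negated loop can therefore test one piece of information on the way out and another on the way back.

\head{Sweepers}
We use machines that sweep cyclically over a tape of $r$ rows of $b$ cells each. A \emph{sweeper} is a finite set $T$ of \emph{tiles}. Each tile has a state, one or two successor states, a symbol that it reads, a symbol that it writes, a colour in $\mathbb Z_3$, and possibly an input letter. There are distinguished sets $\tl{Start}\subseteq\tl{Round}\subseteq\tl{Row}\subseteq T$, where $\tl{Start}$ consists of the tiles in the initial state.

\begin{definition}[Computation]
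Let $r,b\ge2$ and $m=rb$. A \emph{computation} on a word $w$ is a $T$-labelled tree satisfying the following conditions.
\begin{itemize}\itemsep0pt
\item[(S1)] Each node has exactly one child in each of its successor states, and no other children. A child has the colour of its parent, plus one if the child is in $\tl{Round}$.
\item[(S2)] A node is in $\tl{Row}$ iff $b$ divides its depth, and in $\tl{Round}$ iff $m$ divides its depth.
\item[(S3)] A node of depth at least $m$ reads the symbol written by its ancestor $m$ levels above.
\item[(S4)] The root is in $\tl{Start}$. For $j\le|w|+1$, the $j$-th input letter after a $\tl{Start}$ node on a branch, if it exists, is the $j$-th letter of $w\$$.
\end{itemize}
Its \emph{first pass} is obtained by deleting all non-root $\tl{Start}$ nodes with their descendants.
\end{definition}

Condition (S2) divides each branch into rows and rounds. A sweeper is \emph{sparse} if (S1) and (S2) alone imply that every row has exactly one node reading a non-blank symbol and exactly one node writing one. A \emph{bouquet} is a finite $T$-labelled tree whose only $\tl{Start}$ node is the root, with an additional edge from every leaf to the root. The following simulation is standard; see Appendix~\ref{app:sweep}.

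\begin{lemma}\label{lem:sweep}
Let $\mathcal M$ be a one-tape alternating machine with binary branching, all of whose computations halt. There are a sweeper, a sparse sweeper, and a constant $c_0$ with the properties below, for all $r,b\ge c_0$. They hold for the first sweeper if $\mathcal M$ uses at most $rb/c_0$ cells on $w$, and for the sparse one if it uses at most $(r\log_2b)/c_0$ cells.
\begin{itemize}\itemsep0pt
\item[(a)] If there is a computation on $w$, then $\mathcal M$ accepts $w$. The first pass is finite and branches as an accepting computation tree of $\mathcal M$ does.
\item[(b)] If $\mathcal M$ accepts $w$, then some computation on $w$ is the unravelling of a bouquet.
\end{itemize}
Moreover, there are disjoint sets of tiles $\tl{Left}$ and $\tl{Right}$, both disjoint from $\tl{Start}$, which mark precisely the two children of branching nodes.
\end{lemma}

\begin{lemma}\label{lem:encode}
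Let $\mathcal M$ be as above and use space $O(s(n))$. From each sufficiently long word $w$ of length $n$ one can compute in polynomial time a formula $[a^*]\Theta_w$ of $\LC_k$, of length $O(n)$, with no converse and no positive loops, such that the following hold for one of the two sweepers.
\begin{itemize}\itemsep0pt
\item[(a)] Every finite model contains a homomorphic image of a computation on $w$.
\item[(b)] Every bouquet that unravels to a computation on $w$ expands to a model.
\end{itemize}
\end{lemma}
\begin{proof}
We use one action $a$ and one proposition for each tile. A set of tiles stands for the corresponding disjunction, or for a union of atomic tests; either has constant size. We use two constructions, according to whether $k(n)<\log_2n$. In both, the tape is large enough for Lemma~\ref{lem:sweep} and $r=O(n)$.

\smallskip\noindent\emph{Common part.}
The formula $\Theta_w$ says that exactly one tile holds and that $\dia{a^*}\tl{Start}$ holds. It also says that there is an $a$-successor in each successor state, and that all $a$-successors have the colour required by (S1). Let $\tl{In}$ be the set of tiles with an input letter, and put
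\[
\nu=a\circ(\neg\tl{In}?\circ a)^*\circ\tl{In}?,\qquad
\rho=a\circ(\neg\tl{Row}?\circ a)^*\circ\tl{Row}?.
\]
These programs lead to the next input letter and to the start of the next row. Writing a letter for the set of tiles carrying it, we add the conjuncts
\begin{align}
\tl{Start}&\to[\nu]\big(w_1\wedge[\nu](w_2\wedge\dots[\nu](w_n\wedge[\nu]\$)\dots)\big),\notag\\
\tl{Round}&\to[\rho^r]\tl{Round}\wedge[\rho\circ(\rho\cup\top?)^{r-2}]\neg\tl{Round}.\label{eq:round}
\end{align}
All of this holds in a bouquet as in (b).

For (a), take a finite model and a strongly connected component $C$ that is reachable from the distinguished world and closed under $a$-successors. Then $\Theta_w$ holds throughout $C$, and $C$ contains a $\tl{Start}$ world $x_0$. Unravel from $x_0$, choosing one successor for each successor state. The resulting tree satisfies (S1) and (S4). In each case below we establish
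\begin{equation}\label{eq:rows}
\text{a walk from $x_0$ ends in $\tl{Row}$ iff $b$ divides its length.}
\end{equation}
With \eqref{eq:round}, this gives (S2). Since $C$ is strongly connected, it also gives every world of $C$ an \emph{offset} in $\{0,\dots,b-1\}$, which each edge increases by one modulo $b$. The nodes of a bouquet have offsets as well. It remains to enforce \eqref{eq:rows} and (S3).

\smallskip\noindent\emph{Case $k(n)<\log_2n$: transitive loops.}
Use the sparse sweeper, with $r=b=\Theta(n)$. We enforce \eqref{eq:rows} by
\[
\tl{Row}\to[a^b]\tl{Row}\wedge[a\circ(a\cup\top?)^{b-2}]\neg\tl{Row}.
\]
Let $\tl W$ and $\tl R$ be the sets of tiles that write and read a non-blank symbol. The program
\[
\tau=\rho^r\circ(a\circ\neg\tl{Row}?)^*\circ\tl R?
\]
leads to the $\tl R$-node of the same row in the next round. For every non-blank symbol $\gamma$ we add $\tl{Writes}_\gamma\to[\tau]\tl{Reads}_\gamma$. By sparseness, (S3) now follows if $\tau$ preserves the offset of every $\tl W$-node. To enforce this, put
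\begin{align*}
\pi_1&=\tau\circ(a\circ\neg\tl{Row}?)^+\circ(a^b)^*\circ\tl W?,\\
\pi_2&=\tau\circ(\neg\tl{Row}?\circ a^{b-1})^+\circ(a^b)^*\circ\tl W?,
\end{align*}
and add the conjunct $\tl W\to\neg\lop(\pi_1^+)\wedge\neg\lop(\pi_2^+)$.

The second factor of $\pi_1$ increases the offset, and can reach any larger value. That of $\pi_2$ decreases it, and can reach any smaller value. The factor $(a^b)^*$ preserves the offset, and in $C$ it connects any two worlds of equal offset. So if $\tau$ leads from a $\tl W$-world $y\in C$ to a different offset, then $\pi_1$ or $\pi_2$ returns to $y$, which is forbidden. This proves (a).

In a bouquet, $\tau$ preserves the offsets of $\tl W$-nodes. Hence $\pi_1$ strictly increases them and $\pi_2$ strictly decreases them, so neither program has a cycle through a $\tl W$-node. This proves (b). The total length is $O(n+r+b)=O(n)$.

\smallskip\noindent\emph{Case $k(n)\ge\log_2n$: short loops.}
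Use the first sweeper. The loops below have programs of length at most $c_1\kappa$, where $c_1$ depends only on the sweeper. Choose
\[
\kappa=\lfloor k(n)/c_1\rfloor,\qquad b=\kappa(\kappa+1),\qquad r=\Theta(n/\kappa).
\]
For $j\in\{\kappa,\kappa+1\}$ we add the conjuncts
\begin{align}
\tl{Row}&\to[(a^j)^*\circ a\circ(a\cup\top?)^{j-2}]\neg\tl{Row},\label{eq:mod}\\
\tl{Row}&\to\neg\lop\big((a^\kappa)^*\circ\neg\tl{Row}?\circ(a^{\kappa+1})^*\big).\label{eq:crt}
\end{align}
By \eqref{eq:mod}, the length of every walk between two $\tl{Row}$ worlds is divisible by $b$. Suppose that a walk from $x_0$ to $z$ has length divisible by $b$. Then so does any walk from $z$ back to $x_0$, and \eqref{eq:crt} forces $z$ to be in $\tl{Row}$. Thus \eqref{eq:rows} holds.

Next we mark the rows of a round by fresh propositions $Z_1,\dots,Z_r$. We add $\tl{Round}\to Z_1$, as well as $Z_j\to[a](\tl{Row}\vee Z_j)$ for $j\le r$ and $Z_j\to[a](\tl{Row}\to Z_{j+1})$ for $j<r$. For each $j\le r$, each colour $c$ and each symbol $\gamma$, we add
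\begin{multline}\label{eq:mem}
Z_j\wedge\tl{Col}_c\wedge\tl{Writes}_\gamma\;\to\\
\neg\lop\Big(\big((a\circ\neg\tl{Col}_{c+2}?)^\kappa\big)^*\circ Z_j?\circ(\tl{Col}_{c+1}\wedge\neg\tl{Reads}_\gamma)?\circ(a^{\kappa+1})^*\Big).
\end{multline}
Let $y$ be a node of colour $c$ in row $j$ of the unravelling, writing $\gamma$, and let $z$ lie $m$ levels below it. The path from $y$ to $z$ avoids colour $c+2$, and its length is divisible by $\kappa$. The node $z$ satisfies $Z_j$ and has colour $c+1$. The two corresponding worlds of $C$ have equal offsets, so a walk leading back has length divisible by $\kappa+1$. By \eqref{eq:mem}, $z$ reads $\gamma$. This proves (a).

For (b), let $Z_j$ hold exactly in the $j$-th row of every round. Every closed walk in the bouquet has length divisible by $b$. Suppose that such a walk consists of a part of length $d$, divisible by $\kappa$, followed by a part of length divisible by $\kappa+1$. Then $b$ divides $d$, so the first part preserves the offset. This gives \eqref{eq:crt}. In \eqref{eq:mem}, the first part moreover ends in the same row of the next round. Hence $d=m$, and its last node reads $\gamma$ by (S3). So \eqref{eq:mem} holds too, and the other conjuncts are clear.

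The total length is $O(n+r\kappa)=O(n)$. It is also at least $n$, so the formula belongs to $\LC_k$.
\end{proof}

In the first case the formula is, after pushing negations inwards, an \LCp-formula over a fixed vocabulary. For $k(n)=n$ the number $r$ is bounded, and so is the vocabulary.

\begin{proof}[Proof of part (2) of the main result]
By the time hierarchy theorem~\cite{HS}, some language $L$ is decidable in time $2^{3s(n)}$ but not in time $2^{s(n)}$. Deterministic time $2^{O(s(n))}$ equals alternating space $O(s(n))$~\cite{CKS}. So $L$ is accepted by a machine $\mathcal M$ as in Lemma~\ref{lem:encode}. By Lemmas~\ref{lem:sweep} and~\ref{lem:encode}, a long word $w$ belongs to $L$ iff $[a^*]\Theta_w$ is finitely satisfiable.

This formula has length $O(n)$, and $s(O(n))=O(s(n))$. If $\varepsilon$ is small enough, an algorithm running in time $2^{\varepsilon s}$ would therefore decide $L$ in time $2^{s(n)}$, a contradiction.
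\end{proof}

\begin{proof}[Proof of part (3) of the main result]
Let $\mathcal M$, on input $w=1^n$, count to $2^{s(n)}$, make one universal step at each count, and accept. Let $\tl{Last}$ be the set of tiles whose successor state is the initial state; these mark the leaves of a first pass. Put $\tl U=T\setminus(\tl{Start}\cup\tl{Left})$, $\tl V=T\setminus(\tl{Start}\cup\tl{Right})$, and
\[
\eta=(\tl U?\circ\bar a)^*\circ\tl{Left}?\circ\bar a\circ a\circ\tl{Right}?\circ(a\circ\tl V?)^*\circ\tl{Last}?.
\]
Add the conjunct $\tl{Last}\to\neg\lop(\eta^+)$ to $\Theta_w$. In a bouquet, $\eta$ leads from a leaf precisely to the next leaf in the left-to-right order. So the formula remains finitely satisfiable.

Any finite model contains a homomorphic image of a first pass with $2^{2^{s(n)}}$ leaves, and $\eta$ relates the images of consecutive leaves. If two leaves had the same image, this image would satisfy $\tl{Last}\wedge\lop(\eta^+)$. Hence all the images are distinct.
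\end{proof}

\begin{corollary}\label{cor:sep}
(a) No reduction of finite satisfiability for \LC{} to finite satisfiability for \LCp{} runs in time $2^{o(n^2)}$ and has outputs of length $o(n^2/\log n)$.

(b) For formul\ae{} without converse and positive loops, unrestricted satisfiability is decidable in time $2^{O(n)}$, whereas finite satisfiability is not decidable in time $2^{o(n^2)}$.
\end{corollary}
\begin{proof}
(a) By part (1) of the main result for $k(n)=1$, such a reduction would yield an algorithm for \LC{} running in time $2^{o(n^2)}$. This contradicts part (2).

(b) The lower bound is part (2). For the upper bound, replace each $\lop(\pi)$ by $\dia{\pi^\circ}\top$, where $\pi^\circ$ has $\bot?$ in place of each action outside tests. This yields a \PDL-formula $\varphi^\circ$ of linear length. The formula $\dia{\pi^\circ}\top$ implies $\lop(\pi)$, and all loops are negative, so $\varphi$ implies $\varphi^\circ$. Without converse, the two formul\ae{} are equivalent on trees. As \PDL{} has the tree model property, they are equisatisfiable. Now apply~\cite{Pratt}.
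\end{proof}

\begin{remark}
When converse is allowed, unrestricted satisfiability for $\LC_k$ also has time complexity $2^{\Theta(s(n))}$. For the upper bound, drop the drift condition from the game. The proof of Lemma~\ref{lem:complete} then applies to arbitrary models, and $\mathfrak T$ itself is a model by Lemmas~\ref{lem:glue} and~\ref{lem:cert}(a). For the lower bound, use $\tl{Start}\wedge[a^*]\Theta_w$, with $\bar a$ in place of $a$ in the returning factors $(a^b)^*$ and $(a^{\kappa+1})^*$ of the loops. In the proof of Lemma~\ref{lem:encode}(a), one now returns by retracing the outgoing walk. In (b), the computation tree itself serves as the model.
\end{remark}

\section{Conclusions}

We determined, up to constant factors in the top exponent, the time complexity of finite satisfiability and the size of the smallest finite models for \PDL{} with loops and converse. The result covers the whole range from the fragment of~\cite{BS} to the full logic. The restriction to transitive loops is unnecessary for membership in \textsc{ExpTime}, but it does lower the exponent from $n^2$ to $n\log n$.

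Two questions are not answered here. Our lower bound on model size uses converse, and we do not know how large the models must be in the fragment of Corollary~\ref{cor:sep}(b). It would also be interesting to find the exact exponents in the presence of program intersection, for each fixed intersection width in the sense of~\cite{GLL}.

\appendix

\section{Appendix for Section~\ref{sec:shadows} (Proof of Lemma~\ref{lem:glue})}\label{app:glue}

Arrange the types used in the construction of $\mathfrak T$ in a tree, as follows. A type of $(x,y,y')$ with $y=x$ is attached to the $1$-type of $x$; its first two components are copies of each other, and we identify them. Any other type of $(x,y,y')$ is attached to the type that introduced $y$. The $1$-type of $y'$ is attached to the type that introduced $y'$. Adjacent types agree on their common points, and the types containing a given point form a connected set.

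Fix a type $\tau$ and regard it as the root of this tree. Take a chain of inequalities between two points of $\tau$, and assign to each inequality a type in which it holds. Suppose that some type other than $\tau$ is used. Let $\mu$ be one farthest from $\tau$, and take a maximal block of consecutive inequalities assigned to $\mu$. Each endpoint of the block also belongs to $\tau$ or to another type used in the chain. Neither of these is a descendant of $\mu$, so by connectivity both endpoints belong to the parent of $\mu$.

By transitivity and agreement, the block can be replaced by a single inequality of that parent. This decreases the sum of the distances from $\tau$ of the assigned types. Repeating the argument, we obtain a chain within $\tau$. So $\pq$ agrees with $\tau$.

Condition (C2), and (C1) for test steps, are now inherited from the $1$-types. Condition (C1) for action steps holds because each edge was permitted by one of the types.\qed

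\section{Appendix for Section~\ref{sec:lower} (Proof of Lemma~\ref{lem:sweep})}\label{app:sweep}

By (S2) and (S3), a computation describes a finite control that sweeps repeatedly over $m$ cells and sees where rows and rounds begin. The choice of a tile is an existential move, and a tile with two successor states is a universal move. A wrong guess leaves no applicable tile, so it cannot occur in a computation.

Both sweepers work in three phases.
\begin{enumerate}\itemsep0pt
\item Overwrite the tape with a fixed clean content, ignoring what is read. Then load the input letters up to $\$$. By (S4), they spell $w$.
\item Simulate $\mathcal M$. Two successor states are used only for its universal steps, and the two resulting tiles are marked $\tl{Left}$ and $\tl{Right}$. Rejecting states have no tiles.
\item On acceptance, restore the clean content and idle until the number of rounds is divisible by three. Then guess the end of the round and return to the initial state.
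\end{enumerate}

The first sweeper stores the tape of $\mathcal M$ directly and simulates one step in a bounded number of rounds. It guesses the position of the head one cell in advance when it must move to the left.

The sparse sweeper uses its finite control to insist on exactly one non-blank symbol read, and one written, in each row. A row thus stores a \emph{tag}, namely that symbol, and a \emph{counter} in $\{0,\dots,b-1\}$, namely its offset. In a bounded number of rounds the sweeper can change or move a tag, test a tagged counter for $0$ or $b-1$, or change it by one. To decrement, it guesses the cell just before the non-blank symbol.

Reserve a constant number of rows as scratch counters. With these the sweeper can copy, double and halve counters and test their parity, as in Minsky's simulation of tapes by counters~\cite{Minsky}. It can therefore read and modify each of the $\lfloor\log_2b\rfloor$ low-order bits of any other counter. The current row is marked by a tag, and the current bit is stored as a power of two in a scratch counter. This provides $(r-O(1))\lfloor\log_2b\rfloor$ bits of tape, which suffices for a suitable $c_0$.

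Each step of $\mathcal M$ takes finitely many rounds, and $\mathcal M$ halts on all branches. So the first pass of any computation is finite and simulates an accepting computation tree, which proves (a). Conversely, an accepting computation tree gives a finite pass, whose first round we let read the clean content. Every branch of this pass ends at the end of a round, with the clean content and with the colour preceding that of the root. Linking the leaves to the root therefore gives a bouquet as required in (b).\qed

\end{document}
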